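\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\title{Dirac-type theorems for resolvable decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $q>r\ge2$, let $\delta(q,r)$ be the minimum codegree threshold for decomposing an $r$-uniform hypergraph into cliques of order $q$. We prove that above this threshold the decomposition can be made \emph{resolvable}, meaning that its cliques can be grouped into spanning factors, whenever the obvious necessary conditions hold. For regular graphs we show that the thresholds for ordinary and resolvable decompositions are equal. We also prove that every regular $k$-uniform hypergraph on $n$ vertices with $k\mid n$ and vertex degree at least $(1/2+o(1))\binom{n-1}{k-1}$ decomposes into perfect matchings. The constant $1/2$ is optimal, and this strengthens a recent theorem of Cheng, Glock and Lane from codegrees to vertex degrees. The value of $\delta(q,r)$ is unknown in general. Following an idea of Ferber and Kwan, we obtain our absorbers from its definition alone.
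\end{abstract}

\section{Introduction}

In design theory it has usually been much harder to construct a resolvable design than an ordinary one. The simplest example concerns triangles. Kirkman determined in 1847 when the edges of $K_n$ can be partitioned into triangles. The problem of doing this so that the triangles can be grouped into classes, each covering every vertex exactly once, was solved only in 1971, by Ray-Chaudhuri and Wilson~\cite{RW71}. Similarly, after Keevash~\cite{Kee14} proved the existence of designs, resolvable designs were the subject of a second paper with a considerably more general framework~\cite{Kee18}. Here we ask whether resolvability costs anything in the extremal version of the problem, where the complete hypergraph is replaced by any hypergraph of large minimum degree.

We need some definitions. An \emph{$r$-graph} is an $r$-uniform hypergraph, and $K_q^r$ is the complete $r$-graph on $q$ vertices. The \emph{degree} of a vertex set is the number of edges containing it, and $\delta_d(G)$ is the least degree of a $d$-set in $G$. We call $G$ \emph{regular} if all its vertices have the same degree. A \emph{$K_q^r$-decomposition} of $G$ is a partition of its edges into copies of $K_q^r$. For one to exist, $G$ must be \emph{$K_q^r$-divisible}: for $0\le i<r$, the degree of every $i$-set must be divisible by $\binom{q-i}{r-i}$. A decomposition is \emph{resolvable} if its cliques can be partitioned into \emph{factors}, that is, families covering every vertex exactly once. This requires in addition that $G$ is regular and that its order is divisible by $q$.

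The \emph{decomposition threshold} $\delta(q,r)$ is the infimum of all $\delta$ such that, for large $n$, every $K_q^r$-divisible $n$-vertex $r$-graph with $\delta_{r-1}(G)\ge\delta n$ has a $K_q^r$-decomposition. It is always less than 1 (see~\cite{GKLO23,Kee14}). Delcourt and Postle~\cite{DP26} recently proved the conjecture of Nash-Williams, which gives $\delta(3,2)=3/4$. For larger cliques we have $\delta(q,2)\le1-1/(100q)$ by~\cite{GKLMO19,Mon19a}, but the long-conjectured value $q/(q+1)$ is wrong for every $q\ge4$~\cite{DHLP25}. Less is known for hypergraphs; see~\cite{GKO21} for a survey. One can still compare the two kinds of decomposition without knowing the threshold.

\begin{question}\label{q:main}
Subject to the necessary conditions, does the minimum degree that forces a $K_q^r$-decomposition also force a resolvable one?
\end{question}

For triangles, a positive answer is part of a conjecture of Glock, Joos, Kim, K\"uhn and Osthus~\cite{GJKKO21} (see also the resolvable Nash-Williams conjecture in~\cite[Section~3.3]{DP26}). For graphs and general $q$, Condon, Kim, K\"uhn and Osthus~\cite{CKKO19} proved an approximate version, in which edge-disjoint factors cover all but $o(n^2)$ edges. Our main result answers Question~\ref{q:main} for all clique sizes and all uniformities.

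\begin{thm}\label{thm:main}
Fix $q>r\ge2$ and $\gamma>0$, and let $n$ be a sufficiently large multiple of $q$. Then every regular $K_q^r$-divisible $r$-graph $G$ on $n$ vertices with $\delta_{r-1}(G)\ge(\delta(q,r)+\gamma)n$ has a resolvable $K_q^r$-decomposition.
\end{thm}

Regular hosts might conceivably be easier to decompose than general ones. For graphs we can take this into account, and obtain a statement that is best possible for every $q$. Define $\delta_{\mathrm{reg}}(q)$ in the same way as $\delta(q,2)$, but considering only regular graphs whose order is divisible by $q$.

\begin{thm}\label{thm:graphs}
For $r=2$, Theorem~\ref{thm:main} holds with $\delta_{\mathrm{reg}}(q)$ in place of $\delta(q,2)$, and with no smaller constant.
\end{thm}

When $q=r$ the decomposition is trivial, and the whole problem is to partition the edges into perfect matchings. Such a partition is a \emph{1-factorization}. Baranyai~\cite{Bar75} found one in $K_n^k$ whenever $k\mid n$. For regular graphs the degree threshold is about $n/2$, as shown asymptotically by Perkovi\'c and Reed~\cite{PR97} and exactly by Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT16}. Glock, K\"uhn and Osthus~\cite{GKO21} conjectured that $\delta_{k-1}(G)\ge(1/2+o(1))n$ suffices for regular $k$-graphs. Joos, K\"uhn and Sch\"ulke~\cite{JKS23} proved an approximate version, and the conjecture was very recently confirmed by Cheng, Glock and Lane~\cite{CGL26}. We show that no assumption on codegrees is needed.

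\begin{thm}\label{thm:factorization}
Fix $k\ge2$ and $\gamma>0$, and let $n$ be a sufficiently large multiple of $k$. Then every regular $k$-graph on $n$ vertices with vertex degree at least $(1/2+\gamma)\binom{n-1}{k-1}$ has a 1-factorization.
\end{thm}

By averaging, the same conclusion follows from $\delta_d(G)\ge(1/2+\gamma)\binom{n-d}{k-d}$ for any $1\le d<k$. There are regular $k$-graphs with $\delta_{k-1}(G)\ge(1/2-o(1))n$ and no 1-factorization~\cite{CGL26,CKLOT16}, so the threshold is $1/2$ for \emph{every} $d$. For $d=1$ and $k\ge3$ this is below the degree needed to force a single perfect matching in a $k$-graph that need not be regular.

The starting point of our proof is the non-constructive absorbing method of Ferber and Kwan~\cite{FK22}. To transfer Dirac-type theorems to random hypergraphs, they needed absorbers just above a threshold of unknown value. They found them by passing to random vertex sets of bounded size, which inherit the degree condition, and comparing different perfect matchings supplied by the definition of the threshold. A related use of decomposition thresholds appears earlier in the work of Glock, K\"uhn, Lo, Montgomery and Osthus~\cite{GKLMO19}. Our situation has an extra difficulty: $\delta(q,r)$ is about covering \emph{edges}, whereas our absorbers must control how \emph{vertices} are covered. We bridge this gap by looking at the cliques of a decomposition that pass through one $(r-1)$-set.

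Section~\ref{sec:outline} gives an outline, with further attributions. In Section~\ref{sec:forcing} we state a general theorem and deduce the three results above. Section~\ref{sec:items} contains notation and an embedding lemma, Section~\ref{sec:almost} produces approximate solutions, and Section~\ref{sec:absorption} makes them exact. The absorbers are found in Section~\ref{sec:finding}, and Section~\ref{sec:concluding} lists some open problems.

\section{Outline of the proof of the main theorem}\label{sec:outline}

\subsection{Forcing resolvability}

The definition of $\delta(q,r)$ gives a decomposition but no control over it, except that we may prescribe a sparse family $A$ of its cliques in advance. We will choose $A$ so that \emph{every} decomposition containing $A$ is resolvable.

\subsection{The absorbing method}

View a decomposition as a $D$-regular $q$-graph $H$. We want to colour its edges with $D$ colours so that every pair (vertex, colour) is covered once. This is a perfect matching problem in an auxiliary hypergraph, whose vertices are these pairs together with the edges of $H$. We find an almost-perfect matching by the semi-random method, extend it to cover everything outside a small reserve, and let an absorbing structure deal with what is left of the reserve. This order of steps is that of refined absorption~\cite{DP24}. The reweighting needed before the semi-random step is a form of the regularity boosting in~\cite{GKLO23}.

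The absorbing structure consists of bounded absorbers placed according to a sparse template. Templates were introduced by Montgomery~\cite{Mon19b} and are also used in~\cite{FK22}. Ours is a sparse list of local corrections from which every balanced correction can be assembled. Bowtell and Montgomery~\cite{BM25} used a list of this kind, realised by colour switches, to decompose random Latin squares into transversals. To let several corrections act in the same place, we use an analogue of the anti-edges and fake edges of~\cite{DP24}.

\subsection{Finding absorbers}

In any decomposition, the cliques through a fixed $(r-1)$-set $T$ partition the neighbourhood of $T$. From a bounded random sample of $G$ we build two divisible hypergraphs in which the neighbourhoods of $T$ differ in one vertex, and we apply the definition of $\delta(q,r)$ to both. Comparing the two partitions shows that the cliques of the sample generate the largest possible lattice. We then turn integer relations between cliques into absorbers inside a blow-up of the sample. For earlier uses of lattices, and of blow-ups of random samples, in matching problems, see Keevash and Mycroft~\cite{KM15} and Lang~\cite{Lan23}.

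\section{Packings that force resolvability}\label{sec:forcing}

We refer to $q$-sets of vertices as \emph{blocks}. An \emph{$r$-packing} is a family of blocks, any two of which share fewer than $r$ vertices. In particular, every $q$-graph is a $q$-packing. In an $r$-packing on $n$ vertices, any two vertices lie in at most $n^{r-2}$ common blocks. We write $\one_X$ for the indicator vector of a set or multiset $X$.

\begin{defn}
A $q$-graph is \emph{full} if every integer vector on its vertices with sum divisible by $q$ is an integer combination of indicator vectors of edges. A $q$-graph $\cK$ on $V$ is \emph{$(m,s)$-rich} if for every $X\subseteq V$ with $|X|\le m$, at least half of the $s$-sets $S\subseteq V\setminus X$ have the following property: $\cK[S]$ is full, and each $x\in X$ lies in an edge of $\cK[S\cup\{x\}]$.
\end{defn}

A full $q$-graph has no isolated vertices. A $q$-graph with at least one edge is full as soon as its edges generate all the vectors $\one_u-\one_v$.

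\begin{thm}\label{thm:forcing}
Fix $q\ge r\ge2$, $s\in\mathbb N$ and $\eta,\eps>0$, let $m=2q^3$, and let $n$ be a sufficiently large multiple of $q$. Let $\cK$ be an $(m,s)$-rich $q$-graph on an $n$-set $V$, and let $D$ be an integer with $\eta n^{r-1}\le D\le n^{r-1}$. Then there is an $r$-packing $A\subseteq\cK$ such that
\begin{enumerate}
\item[(i)] every $(r-1)$-set lies in at most $\eps n$ blocks of $A$, and
\item[(ii)] every $D$-regular $r$-packing $H\supseteq A$ on $V$ has a 1-factorization.
\end{enumerate}
\end{thm}

For an $r$-graph $G$, let $\cK_q(G)$ be the $q$-graph formed by its cliques of order $q$. The next lemma is the non-constructive step, and is proved in Section~\ref{subsec:full}.

\begin{lem}\label{lem:full}
Fix $q>r\ge2$ and $\gamma>0$. If $s$ is sufficiently large and $G$ is an $s$-vertex $r$-graph with $\delta_{r-1}(G)\ge(\delta(q,r)+\gamma)s$, then $\cK_q(G)$ is full.
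\end{lem}

To pass from fullness to richness we use a sampling lemma, as in~\cite[Lemma~3.4]{FK22}.

\begin{lem}\label{lem:sample}
Fix positive integers $d<k$ and $m$, and fix $\mu\ge0$ and $\gamma>0$. Let $s$ be large, and let $n$ be large in terms of $s$. Let $G$ be an $n$-vertex $k$-graph with $\delta_d(G)\ge(\mu+\gamma)\binom{n-d}{k-d}$, and let $X$ be a set of at most $m$ vertices. Then for at least half of the $s$-sets $S\subseteq V(G)\setminus X$, every $d$-subset of $S\cup X$ lies in at least $(\mu+\gamma/2)\binom{s}{k-d}$ edges whose other vertices are in $S$.
\end{lem}

\begin{proof}
Choose $S$ as a random sequence of distinct vertices. Specify a $d$-set by elements of $X$ and positions in the sequence, and condition on the vertices in those positions. The number of edges in question has expectation at least $(\mu+3\gamma/4)\binom{s}{k-d}$, and replacing one other element of $S$ changes it by $O(s^{k-d-1})$. By the bounded differences inequality for random subsets, it is too small with probability $e^{-\Omega(s)}$. There are at most $(s+m)^d$ such events.
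\end{proof}

We can now deduce the results in the introduction, beginning with the simplest.

\begin{proof}[Proof of Theorem~\ref{thm:factorization}]
Let $G$ be the given $k$-graph. Given a set $X$ of at most $2k^3$ vertices, let $S$ be as in Lemma~\ref{lem:sample} with $d=1$ and $\mu=1/2$. Each $x\in X$ lies in an edge of $G[S\cup\{x\}]$. For distinct $u,v\in S$, each of $u$ and $v$ forms an edge with more than half of the $(k-1)$-subsets of $S\setminus\{u,v\}$. Some subset works for both, so $\one_u-\one_v$ is a difference of two edges and $G[S]$ is full. Hence $G$ is $(2k^3,s)$-rich. Apply Theorem~\ref{thm:forcing} with $q=r=k$ and $H=\cK=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cK=\cK_q(G)$. For $X$ and $S$ as in Lemma~\ref{lem:sample} (with $k=r$ and $d=r-1$), Lemma~\ref{lem:full} shows that $\cK[S]$ and all the $\cK[S\cup\{x\}]$ are full. So $\cK$ is $(2q^3,s)$-rich for a large constant $s$. Let $D$ be the vertex degree of $G$ divided by $\binom{q-1}{r-1}$, and take $A$ from Theorem~\ref{thm:forcing} with $\eps=\gamma/(2q)$.

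Delete from $G$ the edges of all cliques in $A$. What remains is $K_q^r$-divisible and has minimum codegree at least $(\delta(q,r)+\gamma/2)n$, so it has a $K_q^r$-decomposition. Together with $A$, this is a decomposition of $G$, and hence a $D$-regular $r$-packing containing $A$. It is resolvable by (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
No smaller constant works, since resolvable decompositions are decompositions. For the positive statement we first recall the standard example showing that $\delta_{\mathrm{reg}}(q)\ge q/(q+1)$. Take a complete $(q-1)$-partite graph with parts of size $t$ and put a $b$-regular graph in each part, where $2q(q-1)$ divides $b$ and $t$. This graph is regular and $K_q$-divisible. Each $K_q$ has an edge inside a part, so a decomposition requires $(q-2)t+b\le\binom q2b$, that is, $b\ge2t/(q+1)$. Taking $b$ just below this value gives the bound.

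Now let $G$ be a regular $K_q$-divisible graph of degree at least $(\delta_{\mathrm{reg}}(q)+\gamma)n$, where $q\mid n$. In an $s$-vertex graph with minimum degree greater than $(1-1/q)s$, any $q$ vertices have a common neighbour. So any two vertices have a $K_{q-1}$ in their common neighbourhood, and the cliques form a full $q$-graph. By Lemma~\ref{lem:sample}, $\cK_q(G)$ is rich. Take $D$ and $A$ as in the previous proof, but with $\eps$ sufficiently small.

Greedily partition $A$ into at most $2\sqrt\eps n$ matchings, each with at most $\sqrt\eps n$ blocks. Extend these one at a time to $K_q$-factors, with the new cliques avoiding all edges used by $A$ or by earlier factors. This is possible by the Hajnal--Szemer\'edi theorem~\cite{HS70}, which says that a graph of order $n'$ with $q\mid n'$ and minimum degree at least $(1-1/q)n'$ has a $K_q$-factor. After these factors are deleted, $G$ is still regular and $K_q$-divisible, with degree at least $(\delta_{\mathrm{reg}}(q)+\gamma/2)n$. So $G$ has a decomposition containing $A$, and this decomposition is resolvable.
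\end{proof}

\section{Tiles and greedy embeddings}\label{sec:items}

From here until the end of Section~\ref{subsec:switch} we work in the setting of Theorem~\ref{thm:forcing}. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $q,r,s,\eta,\eps$, and $n$ is large in terms of all constants. Let $C$ be a set of $D$ colours.

\begin{defn}
A \emph{cell} is a pair $(v,c)\in V\times C$, lying in \emph{row} $v$ and \emph{column} $c$. An \emph{item} is a block or a cell. A \emph{tile} is a set of items of the form $\{e\}\cup(e\times\{c\})$, where $e$ is a block and $c\in C$. A set of items is \emph{tileable} if it can be partitioned into tiles.

The \emph{charge} of a set of items at a vertex $v$ is its number of cells in row $v$ minus its number of blocks containing $v$. Its charge at a colour $c$ is its number of cells in column $c$, modulo $q$. The set is \emph{balanced} if all its charges are zero.
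\end{defn}

Charges add over disjoint unions, and tiles are balanced. If $H$ is $D$-regular then $H\cup(V\times C)$ is balanced, because $q\mid n$. A partition of this set into tiles gives a 1-factorization of $H$.

A block \emph{involves} its vertices, and a cell $(v,c)$ involves $v$ and $c$. A set of items involves whatever its members involve, and a vector indexed by cells involves whatever its support involves. A multiset of such objects is \emph{$\beta$-sparse} if each vertex is involved in at most $\beta D$ of them and each colour in at most $\beta n$ of them. A set of items is \emph{admissible} if its blocks form an $r$-packing in $\cK$ satisfying Theorem~\ref{thm:forcing}(i).

We will need to embed many bounded configurations at once. In the next definition, $M=M(q,s)$ is a constant large enough for the configurations in Sections~\ref{sec:absorption} and~\ref{sec:finding}, whose construction does not depend on $M$.

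\begin{defn}
A \emph{request} consists of a nonempty set $X\subseteq V$ of \emph{root vertices}, a set of \emph{root colours}, a set $Y$ of vertex variables, a set of colour variables, and a set of formal blocks and cells made from these. There are at most $M$ roots, variables and formal items in total, and we require that
\begin{itemize}
\item each formal block contains at most one root, and any two share at most one element;
\item each formal cell has at least one variable coordinate;
\item at least $n^{|Y|}/M$ injections $Y\to V\setminus X$ send all the formal blocks to edges of $\cK$.
\end{itemize}
A \emph{realisation} is the set of items obtained from such an injection and an assignment of distinct non-root colours to the colour variables. A request involves its roots only.
\end{defn}

\begin{lem}\label{lem:embed}
There are constants $\beta_0,K>0$ such that the following holds for every fixed $0<\alpha\le\beta_0/K$. Let $J$ be an admissible $\beta_0$-sparse set of items. Then the members of any $\alpha$-sparse multiset of requests have pairwise disjoint realisations whose union $J'$ is $K\alpha$-sparse and disjoint from $J$, with $J\cup J'$ admissible.
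\end{lem}

\begin{proof}
There are at most $\alpha nD$ requests, and we realise them in turn. Let $K_1=4M^3$ and $K=M(K_1+2)$. Call a vertex \emph{busy} once it has been assigned to $K_1\alpha D$ variables, and a colour busy once it has been assigned to $K_1\alpha n$ variables. We never assign a busy value. So the new items always form a $K\alpha$-sparse set, and together with $J$ they form a $2\beta_0$-sparse set of \emph{used} items.

For the current request, assign the variables uniformly and independently at random. At most an $(M/K_1)$-fraction of the vertices, and of the colours, is busy. So a busy value is chosen with probability at most $1/(4M)$. With probability $1-o(1)$ the colour variables receive distinct non-root colours. Each formal cell is sent to a used cell with probability at most $2\beta_0$.

Call an $r$-set \emph{forbidden} if it lies in a used block. If $r\ge3$, also call an $(r-1)$-set forbidden if it lies in at least $\eps n/2$ used blocks. Each vertex lies in at most $2\beta_0n^{r-1}$ used blocks, and therefore in $O(\beta_0n^{j-1})$ forbidden $j$-sets for $j\in\{r-1,r\}$. A formal block has at most one root, so its image contains a forbidden set with probability $O(\beta_0)$.

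For small $\beta_0$ these bad events have total probability less than $1/M$, so some realisation avoids them all. The used blocks then still form an $r$-packing. If $r\ge3$, the realisation adds at most one block through each $(r-1)$-set and none through a forbidden one, so admissibility is preserved. If $r=2$, admissibility follows from $2\beta_0D\le\eps n$.
\end{proof}

\section{Almost-perfect tilings}\label{sec:almost}

Setting aside an absorbing structure makes the tiling problem slightly irregular. To be able to repair this for an unknown $H$, we include in $A$ the blocks given by the following lemma, which is proved in Section~\ref{subsec:switch}. For $y\in\mathbb R^V$, write $y(e)=\sum_{v\in e}y(v)$.

\begin{lem}\label{lem:decoders}
There are a constant $\alpha_0>0$ and an admissible $(\beta_0/2)$-sparse set $A_0$ of blocks such that $\sum_{e\in A_0}|y(e)|\ge\alpha_0D\|y\|_1$ for all $y\in\mathbb R^V$.
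\end{lem}

Fix such an $A_0$. The aim of this section is the following lemma.

\begin{lem}\label{lem:almost}
There is a constant $\beta>0$ such that the following holds. Let $H\supseteq A_0$ be a $D$-regular $r$-packing. Let $J\subseteq(H\setminus A_0)\cup(V\times C)$ be $\beta$-sparse, with charge at most $D^{2/3}$ in absolute value at each vertex. Then $(H\cup(V\times C))\setminus J$ contains disjoint tiles covering all but an $o(1)$-sparse set of its items.
\end{lem}

We use a theorem of Ehard, Glock and Joos~\cite[Theorem~1.2]{EGJ20}.

\begin{thm}\label{thm:EGJ}
Fix $\kappa\in(0,1)$ and $\ell\ge2$, let $\xi=\kappa/(50\ell^2)$, and let $\Delta$ be sufficiently large. Let $\mathcal H$ be an $\ell$-graph with at most $\exp(\Delta^{\xi^2})$ edges, in which vertices have degree at most $\Delta$ and pairs have degree at most $\Delta^{1-\kappa}$. Consider at most $\exp(\Delta^{\xi^2})$ functions $\omega\colon E(\mathcal H)\to\mathbb R_{\ge0}$, each with total weight $\omega(E(\mathcal H))\ge\Delta^{1+\kappa}\max_e\omega(e)$. Then there is a matching whose weight under each $\omega$ is $(1\pm\Delta^{-\xi})\omega(E(\mathcal H))/\Delta$.
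\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:almost}]
Call the items of $(H\cup(V\times C))\setminus J$ \emph{free}, and let $H_0=H\setminus J$.

\begin{claim*}
If $U\subseteq V$ and $|V\setminus U|\le2\beta n$, then every $g\in\mathbb R^U$ can be written as $\sum_{e\in H_0[U]}x(e)\one_e$ with $\|x\|_\infty\le2\|g\|_\infty/(\alpha_0D)$.
\end{claim*}

\begin{proof}
Extend any $y\in\mathbb R^U$ by zeros. Each $v\in U$ lies in at most $2\beta n^{r-1}\le2\beta D/\eta$ blocks of $H$ that meet $V\setminus U$. So for small $\beta$, Lemma~\ref{lem:decoders} gives $\sum_{e\in H_0[U]}|y(e)|\ge(\alpha_0D/2)\|y\|_1$. The left side is the maximum of $\langle y,\cdot\rangle$ on the compact convex set $\{\sum_{e\in H_0[U]}x(e)\one_e:\|x\|_\infty\le1\}$. By the separating hyperplane theorem, this set contains the cube $[-\alpha_0D/2,\alpha_0D/2]^U$.
\end{proof}

Let $C_v$ be the set of colours $c$ for which $(v,c)$ is free. For $e\in H_0$ let $C_e=\bigcap_{v\in e}C_v$, so that $|C_e|\ge(1-q\beta)D$. The tiles consisting of free items correspond to the pairs $(e,c)$ with $e\in H_0$ and $c\in C_e$. Give such a tile weight $1/|C_e|$. Then the tiles through each free block have total weight 1. Write $1-a(v,c)$ for the total weight through a free cell $(v,c)$. All but at most $\beta D+\beta n^{r-1}$ of the $D$ blocks at $v$ contribute to it, so $a(v,c)=O(\beta)$. The assumption on charges gives
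\[
\Big|\sum_{c\in C_v}a(v,c)\Big|=\big||C_v|-\deg_{H_0}(v)\big|\le D^{2/3}.
\]

For distinct colours $c,c'$, apply the claim to
\[
U=\{v:c,c'\in C_v\},\qquad g(v)=\frac{a(v,c)-a(v,c')}{|C_v|}.
\]
This gives $x_{cc'}$ with $\|x_{cc'}\|_\infty=O(\beta/D^2)$, and we may take $x_{c'c}=-x_{cc'}$. Define new weights
\[
w(e,c)=\frac1{|C_e|}+\sum_{c'\in C_e\setminus\{c\}}x_{cc'}(e).
\]
For small $\beta$ these lie in $[0,2/D]$. By antisymmetry, the total weight through each free block is still 1. The total weight through a free cell $(v,c)$ is now
\[
1-a(v,c)+\sum_{c'\in C_v}\frac{a(v,c)-a(v,c')}{|C_v|}=1+O(D^{-1/3}).
\]

Form a $(q+1)$-graph on the free items by keeping each tile independently with probability $Dw(e,c)/2$. By the Chernoff bound, there is an outcome in which all degrees are $(1+o(1))D/2$. Two items lie in at most $n^{r-2}$ common tiles. So Theorem~\ref{thm:EGJ} applies with $\kappa=1/(2r)$ and with $\Delta$ the maximum degree.

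For each vertex or colour, let $Q$ be the set of free items involving it, and give a tile $\tau$ the weight $|\tau\cap Q|$. The total weight is $(1+o(1))\Delta|Q|$. This is large enough, since $|Q|=\Omega(n)$ and $\Delta^\kappa\le\sqrt n$. The resulting matching covers all but $o(|Q|)$ items of each $Q$.
\end{proof}

\section{Absorption}\label{sec:absorption}

Our absorbing lemma provides a reserve $Z$, and a set $I$ that absorbs any balanced part of $Z$.

\begin{lem}\label{lem:absorbing}
For every sufficiently small fixed $\rho>0$, there are sets of items $I$ and $Z$ such that $A_0$, $I$ and $Z$ are pairwise disjoint, their union is admissible, and
\begin{enumerate}
\item[(i)] $I\cup Z$ is $O(\rho^{1/4})$-sparse, and $Z$ has charge at most $D^{2/3}$ in absolute value at each vertex;
\item[(ii)] every item lies in at least $\rho^qD/2$ tiles whose other items all belong to $Z$;
\item[(iii)] $I\cup W$ is tileable for every balanced $W\subseteq Z$.
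\end{enumerate}
\end{lem}

Before proving this lemma, we use it to finish the proof of Theorem~\ref{thm:forcing}.

\begin{proof}[Proof of Theorem~\ref{thm:forcing}]
Choose $\rho$ so small that $J=I\cup Z$ is $\beta$-sparse, with $\beta$ from Lemma~\ref{lem:almost}. Let $A$ be the set of blocks in $A_0\cup J$, and let $H\supseteq A$ be a $D$-regular $r$-packing. Taking $W=\emptyset$ in (iii) shows that $I$ is balanced. So Lemma~\ref{lem:almost} applies, and tiles everything outside $J$ apart from a $\theta$-sparse set, where $\theta=o(1)$.

We cover these at most $\theta nD$ leftover items one at a time, using disjoint tiles from (ii). Call a vertex busy if it is involved in at least $\sqrt\theta D$ tiles chosen in this step, and a colour busy if it is involved in at least $\sqrt\theta n$ of them. There are always $o(n)$ busy vertices and $o(D)$ busy colours. When covering an item $x$, we require that the tile involves no busy vertex or colour other than those involved in $x$. Then every vertex is involved in at most $(\sqrt\theta+\theta)D+1=o(D)$ chosen tiles, and likewise every colour in $o(n)$.

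If $x$ is a block, only $o(D)$ colours are ruled out by being busy or by giving a cell that is already covered. If $x=(v,c)$ is a cell, then $o(D)$ blocks at $v$ have been used in this step. Also, only $o(n)$ vertices $u\ne v$ are busy or have had $(u,c)$ covered in this step, and each of them rules out at most $n^{r-2}$ blocks at $v$. In both cases $o(D)$ of the tiles from (ii) are ruled out, so we can continue.

The uncovered items now form a set $I\cup W$ with $W\subseteq Z$. Since $H\cup(V\times C)$, $I$ and all tiles are balanced, so is $W$. Property (iii) completes the tiling.
\end{proof}

The proof of Lemma~\ref{lem:absorbing} has two ingredients. The first supplies bounded absorbers, and is proved in Section~\ref{subsec:switch}.

\begin{defn}[absorbers]
An \emph{absorber} for a set $B$ of items is a set $B'$ of items, disjoint from $B$, such that both $B'$ and $B'\cup B$ are tileable.
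\end{defn}

\begin{lem}\label{lem:absorbers}
Let $B$ be a nonempty balanced set of items with at most $m$ cells. There is a request, whose roots are the vertices and colours involved in $B$, such that every realisation disjoint from $B$ is an absorber for $B$.
\end{lem}

The second is the template, constructed in Section~\ref{subsec:template}. Let $\Lambda$ be the lattice of vectors in $\mathbb Z^{V\times C}$ whose row sums are zero and whose column sums are divisible by $q$.

\begin{lem}\label{lem:template}
Let $\alpha>0$ be a sufficiently small constant and let $R$ be an $\alpha$-sparse set of cells. There is an $O(\alpha^{1/4})$-sparse multiset $\cG$ of nonzero vectors in $\Lambda$, each of $\ell_1$-norm at most $2q$, such that
\begin{itemize}
\item each cell lies in the support of $O(1)$ members of $\cG$, and
\item every vector in $\Lambda$ that is supported on $R$ and has entries in $\{-1,0,1\}$ is the sum of a sub-multiset of $\cG$.
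\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:absorbing}]
We apply Lemma~\ref{lem:embed} three times. Each time, $J$ consists of $A_0$ and the items kept so far, and it is $\beta_0$-sparse because $\rho$ is small. Note that by richness, every vertex lies in $\Omega(n^{q-1})$ edges of $\cK$.

\emph{The reserve.} For each vertex $v$, make $\lceil\rho D\rceil$ requests for a tile whose block contains $v$ and whose colour is a variable. Keep only the blocks of the resulting tiles, and call this set $Z_1$. For $e\in Z_1$, let $c_e$ be the colour of its tile. The sets $e\times\{c_e\}$ are disjoint, their union is $O(\rho)$-sparse, and $\rho D\le\deg_{Z_1}(v)=O(\rho D)$ for all $v$.

Let $Z_2$ contain each cell $(v,c)$ independently with probability $\deg_{Z_1}(v)/D$, and let $Z=Z_1\cup Z_2$. By the Chernoff bound, with probability $1-o(1)$ the set $Z$ is $O(\rho)$-sparse, its charges are as in (i), and (ii) holds for all $\binom nq$ blocks. For a cell $(v,c)$, the number of $e\in Z_1$ with $v\in e$ and $(e\setminus\{v\})\times\{c\}\subseteq Z_2$ has expectation at least $\rho^qD$. The cell $(u,c)$ affects this number by at most $\deg_{Z_1}(\{u,v\})$, and the squares of these quantities sum to at most $qDn^{r-2}=O(D^2/n)$. By the bounded differences inequality, (ii) fails for $(v,c)$ with probability $\exp(-\Omega(\rho^{2q}n))$. So we can fix $Z_2$ with all these properties.

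\emph{Copies of cells.} Consider a cell $z=(v,c)$.
\begin{itemize}
\item A \emph{negative copy} of $z$ consists of a block $f\ni v$ and the cells $(f\setminus\{v\})\times\{c\}$.
\item A \emph{positive copy} of $z$ consists of disjoint blocks $f_1,\dots,f_{q-1}$ avoiding $v$, the cells $\{v,y_1,\dots,y_{q-1}\}\times\{c'\}$, and the cells $(f_j\setminus\{y_j\})\times\{c\}$ for all $j$. Here $y_j\in f_j$ and $c'\ne c$.
\end{itemize}
Since $q-1\equiv-1$ and $(q-1)^2\equiv1\pmod q$, a positive copy has the same charges as $\{z\}$ and a negative copy has the opposite charges. Each has at most $q^2$ cells, and each is described by a request with roots $v$ and $c$.

Apply Lemma~\ref{lem:template} to $R=Z_2\cup\bigcup_{e\in Z_1}(e\times\{c_e\})$ to get $\cG$. For $e\in Z_1$, let $g_e=\one_{e\times\{c_e\}}$. For each vector $g$ that is a member of $\cG$ or one of the $g_e$, and each cell $z$, request $|g(z)|$ copies of $z$ with the sign of $g(z)$. Request as few extra copies as are needed for each cell to have equally many positive and negative copies. Every cell has $O(1)$ copies and these requests are $O(\rho^{1/4})$-sparse, so Lemma~\ref{lem:embed} realises them.

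\emph{The absorbers.} Let $\mathcal B$ consist of the following sets:
\begin{itemize}
\item for $g\in\cG$, the union $B_g$ of the copies requested for $g$;
\item for $e\in Z_1$, the union $B_e$ of $\{e\}$ and the copies requested for $g_e$;
\item every union of a positive and a negative copy of the same cell;
\item for $z\in Z_2$, every union of $\{z\}$ and a negative copy of $z$.
\end{itemize}
Each of these is balanced and has at most $2q^3=m$ cells. Each item lies in $O(1)$ of them, so $\mathcal B$ is $O(\rho^{1/4})$-sparse. By Lemmas~\ref{lem:absorbers} and~\ref{lem:embed} we can choose disjoint absorbers for all members of $\mathcal B$. Let $I$ be the union of all the copies and all the absorbers. It remains to check (iii).

Let $W\subseteq Z$ be balanced. The vector $\one_{W\cap Z_2}-\sum_{e\in W\cap Z_1}g_e$ lies in $\Lambda$, is supported on $R$, and has entries in $\{-1,0,1\}$. So it is the sum of some $\cG'\subseteq\cG$. Select the sets $B_g$ with $g\in\cG'$ and the sets $B_e$ with $e\in W\cap Z_1$. For each cell $z$, the number of positive copies of $z$ in the selected sets minus the number of negative copies is 1 if $z\in W$, and 0 otherwise. So the remaining negative copies of $z$ can be paired with the remaining positive copies, together with $\{z\}$ if $z\in W$. This partitions the union of $W$ and all the copies into members of $\mathcal B$. Tile each of these members together with its absorber, and tile every other absorber on its own.
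\end{proof}

\subsection{Constructing the template}\label{subsec:template}

We first solve the problem modulo $q$, where all coefficients are bounded. The error is then $q$ times a bounded vector, and can be corrected in each row separately.

\begin{proof}[Proof of Lemma~\ref{lem:template}]
Call an integer vector on the cells a \emph{cycle} if all its row and column sums are divisible by $q$. A \emph{rectangle} is a vector $\one_{(v,c)}-\one_{(v',c)}+\one_{(v',c')}-\one_{(v,c')}$ with $v\ne v'$ and $c\ne c'$. Rectangles belong to $\Lambda$.

Fix a set $C_0$ of $\lceil\sqrt\alpha D\rceil$ colours. For each $c\notin C_0$, order the cells of $R$ in column $c$. For each two consecutive cells $(v,c),(v',c)$, form a rectangle using a colour $c'\in C_0$. Choose $c'$ so that it has been used fewer than $4\sqrt\alpha n$ times, and so that neither $(v,c')$ nor $(v',c')$ lies in an earlier rectangle. There are at most $\alpha nD$ rectangles in total, and at most $2\alpha D$ of them meet any row. So these rules exclude at most $\sqrt\alpha D/4+4\alpha D<|C_0|$ colours, and a choice is always available.

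These rectangles are $O(\sqrt\alpha)$-sparse, and each cell lies in at most two of them. Let $R'$ be the set of cells in $V\times C_0$ that lie in $R$ or in a rectangle. It is $\alpha'$-sparse for some $\alpha'=O(\sqrt\alpha)$. Given a cycle supported on $R$, we can work along each column outside $C_0$ and subtract multiples of the rectangles to clear it modulo $q$. The result is congruent to a cycle supported on $R'$.

Now apply the same construction to $R'$ with rows and columns exchanged, using a set $V_0$ of $\lceil\sqrt{\alpha'}n\rceil$ vertices. This gives an $O(\alpha^{1/4})$-sparse family of rectangles that reduces every cycle on $R'$, modulo $q$, to a cycle on $V_0\times C_0$. Finally, order $V_0$ and $C_0$, and take one rectangle for each two consecutive rows and two consecutive columns. Clearing cells in lexicographic order shows that these generate all cycles on $V_0\times C_0$ modulo $q$.

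Altogether our rectangles are $O(\alpha^{1/4})$-sparse, and each cell lies in at most $2+2+4=8$ of them. Put $q-1$ copies of each into $\cG$, and let $R^*$ be the union of $R$ and their supports. Any vector as in the lemma then differs from the sum of a sub-multiset of $\cG$ by $qb$, where $b$ is an integer vector supported on $R^*$ with zero row sums and $\|b\|_\infty\le8$.

On the cells of $R^*$ in each row, place a multigraph of maximum degree $O(1)$ in which every cut $(Q,Q')$ has at least $8\min(|Q|,|Q'|)$ edges. Such multigraphs are obtained by repeating the edges of bounded-degree expanders (see~\cite{HLW06}). We have $|\sum_{z\in Q}b(z)|\le8\min(|Q|,|Q'|)$ for each such cut. So by the integral max-flow min-cut theorem, $b$ is a sum of vectors $\pm(\one_z-\one_{z'})$ over distinct edges $zz'$ of these multigraphs. To finish, add both vectors $\pm q(\one_z-\one_{z'})\in\Lambda$ to $\cG$ for each edge $zz'$.
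\end{proof}

\section{Finding absorbers}\label{sec:finding}

It remains to prove Lemmas~\ref{lem:decoders}, \ref{lem:absorbers} and~\ref{lem:full}.

\subsection{Absorbers in rich hypergraphs}\label{subsec:switch}

The first two lemmas come from one construction: a bounded hypergraph with two colourings whose effects differ only at the roots. A hypergraph is \emph{linear} if any two edges share at most one vertex.

\begin{lem}\label{lem:switch}
Let $(v_i,c_i,c_i')$, for $1\le i\le t\le m$, be triples, not necessarily distinct, where $v_i\in V$ and $c_i\ne c_i'$ are symbols. Suppose that every symbol occurs a multiple of $q$ times among the $c_i$, and a multiple of $q$ times among the $c_i'$. Let $X=\{v_1,\dots,v_t\}$. Then there is a linear $q$-graph $F$ on $X\cup Y$, where $Y$ is a set of $O(1)$ new vertices, with two edge-colourings $\phi,\phi'$ by the given symbols and one extra symbol $*$, such that
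\begin{enumerate}
\item[(a)] the edges meeting $X$ are $t$ distinct edges $f_1,\dots,f_t$, with $f_i\cap X=\{v_i\}$, $\phi(f_i)=c_i$ and $\phi'(f_i)=c_i'$;
\item[(b)] at each $y\in Y$, both colourings give the edges distinct symbols, and they use the same set of symbols;
\item[(c)] $\Omega(n^{|Y|})$ injections $Y\to V\setminus X$ embed $F$ in $\cK$, with $X$ fixed.
\end{enumerate}
The implicit constants depend only on $q$ and $s$.
\end{lem}

\begin{proof}
By richness and the pigeonhole principle, there is a set $\mathcal S$ of $\Omega(n^s)$ sequences of $s$ distinct vertices outside $X$ that all induce, together with $X$, the same labelled $q$-graph $K_0$ on $X\cup[s]$. Moreover, we may assume that the subgraph $K_1$ of $K_0$ induced by $[s]$ is full, and that each $v_i$ lies in an edge $\{v_i\}\cup P_i$ of $K_0$ with $P_i\subseteq[s]$.

We form a multiset of edges of $K_0$, each labelled by an ordered pair of distinct symbols. For $w\in[s]$, let $\Gamma_w$ be the directed multigraph on the symbols with an arc $c\to c'$ for each edge in the multiset that contains $w$ and has label $(c,c')$. Begin with the edges $\{v_i\}\cup P_i$, labelled $(c_i,c_i')$. For each symbol $c\ne*$, fullness lets us write
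\[
\sum_{i:c_i'=c}\one_{P_i}-\sum_{i:c_i=c}\one_{P_i}=\sum_{f\in K_1}\lambda_f\one_f
\]
with integers $\lambda_f$. Add $|\lambda_f|$ copies of $f$, labelled $(c,*)$ if $\lambda_f>0$ and $(*,c)$ if $\lambda_f<0$. Now in every $\Gamma_w$, in-degree equals out-degree at each $c\ne*$, and therefore also at $*$. Finally, for a large constant $N$, add $N$ copies of each edge of $K_1$ with each possible label. This preserves the equality of degrees.

Decompose each $\Gamma_w$ into directed cycles, let $Y_w$ be the set of these cycles, and let $Y$ be the disjoint union of the $Y_w$. In each labelled edge, replace every $w\in[s]$ by the cycle in $Y_w$ containing the corresponding arc. This gives a multi-hypergraph $F$. Let $\phi$ and $\phi'$ be the two coordinates of the labels. Then (a) holds, and (b) holds because a directed cycle enters and leaves each of its symbols once. All degrees in $F$ are at most $2m+1$.

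Choose the cycle decompositions to minimise the number of configurations consisting of two edges and two vertices common to both. Suppose such a configuration exists. It contains an edge $f$ and a vertex $y\in f\cap Y_w$ for some $w$. Since $K_1$ has no isolated vertices, at least $N$ edges have the same label as $f$ and meet $Y_w$. As degrees are bounded and $N$ is large, we can choose such an edge $f'$ so that no edge meets both $f$ and $f'$. Let $y'$ be its vertex in $Y_w$. Exchanging the two parallel arcs between the cycles $y$ and $y'$ moves $y'$ into $f$ and $y$ into $f'$. This destroys our configuration and creates no new one, a contradiction. So $F$ is linear.

Up to relabelling there are boundedly many possibilities for $K_0$ and the triples, so we may take $|Y|=O(1)$. For (c) we use the usual supersaturation argument~\cite{Erd64}. Take a uniformly random map $Y\to V$. Applying Jensen's inequality once for each $w\in[s]$ shows that, with probability at least $(|\mathcal S|/n^s)^{|Y_1|\cdots|Y_s|}=\Omega(1)$, it sends every element of $Y_1\times\dots\times Y_s$ into $\mathcal S$. Any such map avoids $X$ and sends edges of $F$ to edges of $\cK$. Only an $O(1/n)$-fraction of all maps fail to be injective.
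\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorbers}]
Introduce a colour variable $a_e$ for each block $e\in B$. Since $B$ is balanced, for each $v$ we can pair its cells $(v,c)$ with its blocks $e\ni v$. Apply Lemma~\ref{lem:switch} to the resulting triples $(v,c,a_e)$. Each $c$ occurs a multiple of $q$ times by balance, and each $a_e$ occurs exactly $q$ times. Treat $*$ as a further colour variable.

The formal items of the request are the edges of $F$, the cells $(y,c)$ for which $y\in Y$ and the symbol $c$ appears at $y$, and the cells in $e\times\{a_e\}$ for the blocks $e\in B$. Let $B'$ be a realisation disjoint from $B$. The colouring $\phi'$ tiles $B'$. The colouring $\phi$, together with the tiles $\{e\}\cup(e\times\{a_e\})$, tiles $B'\cup B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decoders}]
For $v\in V$, apply Lemma~\ref{lem:switch} to $q$ identical triples $(v,c,c')$. By (a) and (b), any embedded copy of $F$ satisfies
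\[
\sum_{\phi(f)=c}\one_f-\sum_{\phi'(f)=c}\one_f=q\one_v.
\]
Hence $|y(v)|\le\sum_{f\in F}|y(f)|$ for all $y\in\mathbb R^V$. Let $\alpha_0=\beta_0/(4K)$, and make $\lceil\alpha_0D\rceil$ requests for this $F$, with no cells, at each vertex. Realise them using Lemma~\ref{lem:embed} with $J=\emptyset$ and $\alpha=2\alpha_0$. Let $A_0$ be the union of the realisations, and sum the inequalities.
\end{proof}

\subsection{Fullness from the decomposition threshold}\label{subsec:full}

We now apply the definition of $\delta(q,r)$. The given hypergraph need not be divisible, so we first blow it up. We then delete a few cliques, to make sure that the cliques through one chosen $(r-1)$-set come from cliques of the original hypergraph.

\begin{proof}[Proof of Lemma~\ref{lem:full}]
Write $\delta=\delta(q,r)$ and $p=q-r+1\ge2$. Let $L$ be a multiple of $(q!)^2$ that is large in terms of $s$ and $\gamma$. Fix an $(r-1)$-set $T$, and let $N(T)$ be the set of vertices that form an edge with $T$.

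\begin{claim*}
For every multiset $U$ of $p$ elements of $N(T)$, there is a multiset of $q$-cliques of $G$, all containing $T$, whose indicator vectors sum to
\begin{equation}\label{eq:sunflower}
L\one_{N(T)}-\one_U+\left(L|N(T)|/p-1\right)\one_T.
\end{equation}
\end{claim*}

\begin{proof}
Take disjoint \emph{classes} $V_x$ of size $L$ for $x\in V(G)$, and a further set $W$ of size $L+r-1$. There are $n'=(s+1)L+r-1$ vertices in total. Call a set \emph{transversal} if it avoids $W$ and meets each class at most once. Such a set projects to a subset of $V(G)$ of the same size. Obtain $G_0$ from $K_{n'}^r$ by deleting every transversal $r$-set that projects to a non-edge of $G$.

For $i<r$, the number of deleted edges through any $i$-set is a multiple of $L$. Also, $\binom{n'-i}{r-i}$ is a multiple of $L/(r-i)!$, because $L$ divides $n'-r+1$. Both numbers are therefore multiples of $q!$, so $G_0$ is $K_q^r$-divisible. Moreover, $\delta_{r-1}(G_0)\ge(\delta+\gamma)sL$, since an $(r-1)$-set that is not transversal lies in no deleted edge.

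Identify each $x\in T$ with a vertex of $V_x$, and fix $z\in T$. Let $\hat U$ be a set of $p$ distinct vertices projecting to the multiset $U$. We choose a family of $(p+1)$-sets, called \emph{lines}, of two kinds.
\begin{enumerate}
\item[(1)] For each $x\in V(G)\setminus T$, choose a different vertex $w_x\in W$. Take lines in $V_x\cup\{w_x\}$ that cover each pair of this set exactly once. These exist by Wilson's theorem~\cite{Wil75}, which gives a $K_{p+1}$-decomposition of $K_{L+1}$ for every large multiple $L$ of $p(p+1)$.
\item[(2)] The set $\hat U\cup W\cup\bigcup_{x\in T}(V_x\setminus\{x\})$ has size $p+rL$. Partition it into $p$-sets, so that each part meeting $\hat U$ contains just one vertex of $\hat U$ and avoids $W$. Add $z$ to each part to form a line.
\end{enumerate}
Any two lines share at most one vertex, and all lines avoid $T\setminus\{z\}$. So the $q$-sets $Q_\ell=(T\setminus\{z\})\cup\ell$, for lines $\ell$, pairwise share fewer than $r$ vertices. Each $Q_\ell$ is a clique of $G_0$. Indeed, for the first kind, any $r$-subset of $Q_\ell$ has two vertices in $V_x\cup\{w_x\}$ and is not transversal. For the second kind, a transversal $r$-subset projects to $T\cup\{u\}$ for some $u\in U$, which is an edge of $G$.

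Delete the edges of all the $Q_\ell$ to obtain a $K_q^r$-divisible $r$-graph $G_1$. Every $(r-1)$-set has a vertex outside $T\setminus\{z\}$, and the sets $Q_\ell$ through such a vertex cover at most $(r+1)L$ vertices. Since $s$ is large,
\[
\delta_{r-1}(G_1)\ge(\delta+\gamma)sL-(r+1)L\ge(\delta+\gamma/2)n'.
\]
By the definition of $\delta$, there is a $K_q^r$-decomposition of $G_1$.

By (2), the neighbourhood of $T$ in $G_1$ is exactly $\bigcup_{x\in N(T)}V_x\setminus\hat U$. The cliques of the decomposition that contain $T$ partition this set into $p$-sets. By (1), none of them contains two vertices of one class. So they are transversal, and they project to cliques of $G$ with sum~\eqref{eq:sunflower}.
\end{proof}

The claim shows in particular that, under the hypothesis of the lemma, every edge lies in a $q$-clique. This forces $\delta\ge1/2$. Indeed, start with $K_s^r$, fix an edge $e$ and two of its $(r-1)$-subsets, and delete edges so that their neighbourhoods outside $e$ are complementary halves. The minimum codegree is $s/2-O(1)$, but $e$ lies in no $q$-clique.

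Now let $u,v\in N(T)$. Apply the claim twice, with $U=\{u,u,\dots,u\}$ and with $U=\{v,u,\dots,u\}$, and subtract. This shows that $\one_u-\one_v$ is an integer combination of cliques of $G$. Having this property is an equivalence relation on the vertices, and each $N(T)$ lies in one equivalence class. Since $\delta\ge1/2$, any two sets $N(T)$ intersect, and every vertex lies in one of them. So there is only one class, and $\cK_q(G)$ is full.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We have shown that, subject to the necessary conditions, the minimum degree that forces a clique decomposition also forces a resolvable one. Our degree bounds are asymptotic, because the slack $\gamma n$ is spent on the packing $A$. In particular, we do not obtain the exact bound $3n/4$ for resolvable triangle decompositions, or the exact degree in Theorem~\ref{thm:factorization}. Both seem to require a separate analysis of nearly extremal hosts.

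For $r\ge3$, we do not know whether the constant in Theorem~\ref{thm:main} can be lowered by exploiting regularity. The natural guess is that Theorem~\ref{thm:graphs} extends to all uniformities. To prove it by our method, one would need to make both $A$ and the hypergraphs in Section~\ref{subsec:full} regular.

Finally, one could replace $K_q^r$ by another regular $r$-graph $F$. If two vertices of $F$ lie in no common edge, then a pair of host vertices may belong to a positive proportion of the copies through either of them. The bound on pair degrees used in Sections~\ref{sec:almost} and~\ref{sec:absorption} then fails, and more control over the decomposition would be needed.

\end{document}
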